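# Largest simultaneous cores: more moduli and other root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vandehey and Fayers proved that, for coprime $s,t$, one $(s,t)$-core contains all the others. We extend this theorem in three directions.

1. We prove exact containment for families with arbitrarily many moduli, including the generators of the semigroup of any plane branch.
2. For every triple with greatest common divisor 1, we prove an averaged containment theorem and determine all largest cores and their size.
3. We prove the Thiel–Williams conjecture, which extends Fayers's weak-order form of the theorem to every affine Weyl group.

## 1. Introduction

Let $S=\langle a_1,\dots,a_k\rangle\subseteq\mathbb N=\{0,1,\dots\}$ be the semigroup generated by positive integers with greatest common divisor 1. Its *gaps* are the elements of $\mathbb N\setminus S$, and its *genus* $g(S)$ is their number. An *$S$-core* is a partition that is an $a_i$-core for every $i$. Following Aggarwal, we call $S$, or its list of generators, *UM* if one $S$-core contains all the others.

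Let $\kappa_S$ be the partition whose first-row hook lengths are the gaps of $S$. It equals its conjugate $\kappa_S'$ exactly when $S$ is *symmetric*, that is, when $\mathbb Z\setminus S=F-S$ for some integer $F$.

### Previous results

**Containment.** Olsson and Stanton [OS] showed that the largest $(s,t)$-core has size $(s^2-1)(t^2-1)/24$. Vandehey [V] proved that $(s,t)$ is UM. Fayers [F, Theorem 5.1 and the final remark] reproved this and strengthened containment to the weak order of the affine symmetric group.

Fayers then asked which triples are UM [Ag, Question 1.2]. Aggarwal [Ag] showed that symmetry is necessary, that it is not sufficient for $(4,5,6)$, and that a pairwise coprime triple is UM only if one generator is redundant. The sufficient condition given there is the one inherited from two generators.

**Largest size.** For triples, the largest size was found for $(s,s+1,s+2)$ by Yang, Zhong and Zhou [YZZ], and for $(s,ms-1,ms+1)$ by Sha and Xiong [SX]. These results settled conjectures of Amdeberhan and of Nath and Sellers, respectively. Xiong [X] treated intervals of moduli. The question for arbitrary triples is raised in [BNY].

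**Other root systems.** Thiel and Williams [TW] and Stucky, Thiel and Williams [STW] extended the Olsson–Stanton theorem to affine Weyl groups. The analogue of containment is conjectured in [TW], and I know of no earlier proof of it.

### New results

**Theorem 1.** *Let $T$ be a numerical semigroup of genus $g$. Let $c,d$ be coprime positive integers with $c\ge d(2g+1)$. Then $S=dT+c\mathbb N$ is UM if and only if $T$ is UM.*

The case $T=\mathbb N$ is the Vandehey–Fayers containment theorem.

**Corollary 2.**

(a) *A triple with $\gcd(a,b,c)=1$ is UM whenever*
$$c\ge \operatorname{lcm}(a,b)-a-b+2\gcd(a,b).$$
*For infinitely many pairs $(a,b)$ this bound cannot be lowered by 1.*

(b) *Put $d_i=\gcd(a_1,\dots,a_i)$. Suppose that $d_k=1$, that $a_1\le a_2$, and that $a_{i+1}\ge\operatorname{lcm}(d_{i-1},a_i)$ for $2\le i<k$. Then $(a_1,\dots,a_k)$ is UM.*

The minimal generators of the semigroup of any irreducible plane curve singularity satisfy (b) [BDF, Proposition 4.8]. The original theorem is the case of the singularity $x^s=y^t$.

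Exact containment fails for general triples, but it has a substitute that always holds. Let $D_\lambda(n)$ be the number of boxes $(i,j)$ of $\lambda$ with $i-j=n$. Thus $\lambda\subseteq\mu$ if and only if $D_\lambda\le D_\mu$. Given $a,b,c$, put
$$\overline D_\lambda(n)=\frac1{abc}\sum_{i=0}^{a-1}\sum_{j=0}^{b-1}\sum_{k=0}^{c-1}D_\lambda(n-i-j-k).$$

**Theorem 3.** *Let $a,b,c$ be distinct positive integers with greatest common divisor 1. Put $S=\langle a,b,c\rangle$ and $\kappa=\kappa_S$.*

(a) *The $(a,b,c)$-cores of largest size are exactly $\kappa$ and $\kappa'$.*

(b) *For every $(a,b,c)$-core $\lambda$ there is $\theta\in[0,1]$ such that, for all $n$,*
$$\overline D_\lambda(n)\le\theta\overline D_\kappa(n)+(1-\theta)\overline D_{\kappa'}(n)$$
*and*
$$D_\lambda(n)\le\theta D_\kappa(n)+(1-\theta)D_{\kappa'}(n)+\sqrt{(a^2+b^2+c^2)/12}.$$

(c) *Some $S$-core $\mu$ satisfies $\overline D_\lambda\le\overline D_\mu$ for all $S$-cores $\lambda$ if and only if $S$ is symmetric.*

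Corollary 8 gives a closed formula for the largest size. Part (c) says that Aggarwal's necessary condition exactly characterises averaged containment. Theorem 3 does not extend to four moduli: for $S=\langle4,5,6,7\rangle$ we have $\kappa_S=(3)$, while $(2,2)$ is a larger core.

The notation of the last result is recalled in Section 5.

**Theorem 4 (the Thiel–Williams conjecture).** *Let $\widetilde W$ be an irreducible affine Weyl group, and let $t\ge1$ be coprime to the Coxeter number. Among the dominant $w\in\widetilde W$ with $w^{-1}(0)$ in the Sommers region $\Sigma_t$, the element $w_t$ is the greatest in the weak order.*

Fayers's weak-order theorem is the type $A$ case.

We do not obtain a complete classification of UM triples. Symmetric triples outside the range of Corollary 2(a) remain undecided in general.

## 2. Partitions and ideals

We use the standard dictionary between partitions and sets of integers; see [KN]. Write $x_+=\max(x,0)$.

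Let $\Delta=\{\delta_1<\delta_2<\cdots\}\subset\mathbb Z$ be bounded below and contain all large integers. Put
$$H_\Delta(n)=\#\{x\in\Delta:x<n\},$$
and define $g(\Delta)$ by $H_\Delta(n)=n-g(\Delta)$ for large $n$. For a semigroup this is the genus. Define a partition $\lambda=\lambda(\Delta)$ by
$$\lambda_i=g(\Delta)+i-1-\delta_i=\#\{y\notin\Delta:y>\delta_i\}.$$
This gives a bijection between such sets, up to translation, and partitions. We have $\lambda(S)=\kappa_S$, and the set $\mathbb Z\setminus(-1-\Delta)$ gives the conjugate of $\lambda(\Delta)$.

If $g(\Delta)=0$, the beta-set $\{\lambda_i-i\}$ equals $-1-\Delta$. Hence $\lambda(\Delta)$ is an $S$-core if and only if $\Delta+S\subseteq\Delta$. We then call $\Delta$ an *$S$-ideal*.

Still assuming $g(\Delta)=0$, row $i$ meets diagonal $n$ exactly when $\delta_i<n\le i-1$. Counting these rows and translating gives, for every $\Delta$,
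$$H_\Delta(n+g(\Delta))=n_++D_\lambda(n).\tag{1}$$

An $S$-ideal contains $\delta_1+S$. So an $S$-core has at most $g(S)$ columns, with equality only for $\kappa_S$. By conjugation it also has at most $g(S)$ rows, so there are finitely many $S$-cores. Moreover, a core containing all the others must be $\kappa_S$. By (1), $S$ is therefore UM if and only if
$$H_\Delta(n)\le H_S\bigl(n-g(\Delta)+g(S)\bigr)\quad\text{for all $S$-ideals $\Delta$ and all $n$.}\tag{2}$$

## 3. Exact containment

The function $H_T$ is usually not convex. Nevertheless it satisfies Karamata's inequality when the majorising points are far enough apart.

**Lemma 5.** *Let $T$ be a numerical semigroup of genus $g$, and put $H=H_T$. Let $y_1\ge\dots\ge y_d$ and $z_1,\dots,z_d$ be integers such that*
$$z_i-z_{i+1}\ge2g+1\quad(i<d),\qquad \sum_{i\le r}y_i\le\sum_{i\le r}z_i\quad(r\le d).$$
*Then $\sum_i H(y_i)\le\sum_i H(z_i)$.*

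*Proof.* The increments of $H$ are 0 or 1, and $H(n)\ge(n-g)_+$.

If $y$ is a gap, then $x\mapsto y-x$ sends $T\cap[0,y]$ into the gaps in $[0,y]$. Hence $H(y+1)\le(y+1)/2$ and $y<2g$. In particular $H(n)=n-g$ for $n\ge2g$.

We also have the Clifford inequality
$$H(n)\le(n+1)/2\qquad(0\le n\le2g).\tag{3}$$
Indeed, if no gap is $\ge n$, then $H(n)=n-g\le n/2$. Otherwise let $y$ be the least gap $\ge n$. Then $H(n)=H(y+1)-(y-n)\le(n+1)/2$.

Suppose that $r$ of the $y_i$ are at least $2g$, and that $m$ of them lie strictly between $0$ and $2g$. The remaining $y_i$ contribute nothing to $\sum H(y_i)$.

*Case $m=0$.* Here $\sum H(y_i)=\sum_{i\le r}(y_i-g)\le\sum_{i\le r}(z_i-g)\le\sum H(z_i)$.

*Case $m=1$.* Put $e=\sum_{i\le r}(z_i-y_i)\ge0$. Then $y_{r+1}\le z_{r+1}+e$, so $H(y_{r+1})\le H(z_{r+1})+e$. Therefore
$$\sum H(y_i)\le\sum_{i\le r}(z_i-g)+H(z_{r+1})\le\sum H(z_i).$$

*Case $m\ge2$.* Put $J=\{r+1,\dots,r+m\}$. Apply (3), and then average the partial-sum inequalities for $r$ and $r+m$. This gives
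$$\sum H(y_i)\le\sum_{i\le r}(z_i-g)+\sum_{i\in J}\frac{z_i+1}2.$$
For every integer $z$,
$$H(z)\ge(z-g)_+=\frac{z+1}2+\frac{|z-g|-(g+1)}2.$$
By the spacing hypothesis,
$$\sum_{i\in J}|z_i-g|\ge z_{r+1}-z_{r+m}\ge(m-1)(2g+1)\ge m(g+1)-1.$$
Thus $\sum H(y_i)\le\sum H(z_i)+\frac12$. Both sums are integers, so the lemma follows. ∎

### Proof of Theorem 1

Since $c\ge2g$, we have $c\in T$. Hence $S$ is the disjoint union of the sets $jc+dT$ for $0\le j<d$, and
$$H_S(n)=\sum_{j=0}^{d-1}H_T\Bigl(\Bigl\lceil\frac{n-jc}d\Bigr\rceil\Bigr).\tag{4}$$

**Suppose that $T$ is UM.** Let $\Delta$ be an $S$-ideal, translated so that $g(\Delta)=g(S)$. For $j\in\mathbb Z$ put
$$\Delta_j=\{x\in\mathbb Z:jc+dx\in\Delta\},\qquad w_j=jc+d\bigl(g(\Delta_j)-g\bigr).$$
Each $\Delta_j$ is a $T$-ideal. We have $\Delta_j\subseteq\Delta_{j+1}$ and $\Delta_{j+d}=\Delta_j-c$, so
$$w_{j+1}\le w_j+c,\qquad w_{j+d}=w_j.\tag{5}$$
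Also $w_0,\dots,w_{d-1}$ form a complete residue system modulo $d$. By (2) for $T$,
$$H_\Delta(n)=\sum_{j=0}^{d-1}H_{\Delta_j}\Bigl(\Bigl\lceil\frac{n-jc}d\Bigr\rceil\Bigr)\le\sum_{j=0}^{d-1}H_T\Bigl(\Bigl\lceil\frac{n-w_j}d\Bigr\rceil\Bigr),\tag{6}$$
with equality for large $n$.

Sort $w_0,\dots,w_{d-1}$ as $v_1<\dots<v_d$. For each $i<d$, the periodic sequence $(w_j)$ must at some point step from a value $\le v_i$ to a value $\ge v_{i+1}$. So (5) gives $v_{i+1}-v_i\le c$. (This is Fayers's argument from [F, Proposition 4.3].) Consequently $v_i-(i-1)c$ is nonincreasing in $i$.

Put
$$y_i=\Bigl\lceil\frac{n-v_i}d\Bigr\rceil,\qquad z_i=\Bigl\lceil\frac{n-(i-1)c}d\Bigr\rceil.$$
Each of $\sum y_i$ and $\sum z_i$ increases by exactly 1 when $n$ does. They agree for large $n$, by (4), (6) and $g(\Delta)=g(S)$. Hence they agree for all $n$.

The difference $z_i-y_i$ is nonnegative while $v_i\ge(i-1)c$, and nonpositive afterwards. These differences sum to zero, so all their partial sums are nonnegative. Finally, $z_i-z_{i+1}\ge\lfloor c/d\rfloor\ge2g+1$.

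Lemma 5, with (4) and (6), now gives $H_\Delta(n)\le H_S(n)$ for all $n$. So $S$ is UM.

**Suppose that $S$ is UM.** Let $E$ be a $T$-ideal with $g(E)=g$. Every $T$-core fits in a $g\times g$ square, so (1) gives $H_E(m)=H_T(m)$ unless $0<m<2g$.

The set $\Delta=\bigcup_{j=0}^{d-1}(jc+dE)$ is an $S$-ideal, because $c\in T$. It satisfies (4) with $\Delta,E$ in place of $S,T$, and so $g(\Delta)=g(S)$. If $0<m<2g$ and $n=dm$, all terms with $j\ge1$ vanish in both versions of (4). Therefore
$$H_E(m)=H_\Delta(dm)\le H_S(dm)=H_T(m),$$
and $T$ is UM. ∎

### Proof of Corollary 2

In the setting of Theorem 1, the class of $jc$ modulo $d$ contains $g+\lfloor jc/d\rfloor$ gaps of $S$, for $0\le j<d$. Summing gives $g(S)=dg+(c-1)(d-1)/2$, or equivalently
$$2g(S)-1=d(2g-1)+(d-1)c.\tag{7}$$

(b) Put $S_i=\langle a_1/d_i,\dots,a_i/d_i\rangle$ and $\varphi_i=d_i(2g(S_i)-1)$. We show by induction that $S_i$ is UM and that, if $i<k$, then $\varphi_i+2a_1\le a_{i+1}$.

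For $i=1$ this holds because $S_1=\mathbb N$ and $\varphi_1=-a_1$. Assume it for some $i<k$. Then
$$a_{i+1}\ge\varphi_i+2d_i=d_i(2g(S_i)+1).$$
So Theorem 1 applies with $T=S_i$, $d=d_i/d_{i+1}$ and $c=a_{i+1}/d_{i+1}$, and $S_{i+1}$ is UM. By (7),
$$\varphi_{i+1}+2a_1=\varphi_i+2a_1+\operatorname{lcm}(d_i,a_{i+1})-a_{i+1}\le\operatorname{lcm}(d_i,a_{i+1}).$$
If $i+1<k$, this is at most $a_{i+2}$, which completes the induction.

(a) Put $d=\gcd(a,b)$ and $T=\langle a/d,b/d\rangle$. By (b), $T$ is UM, and its genus is $g=(a/d-1)(b/d-1)/2$. The stated bound equals $d(2g+1)$, so Theorem 1 applies.

For sharpness take $(a,b)=(4,2q)$ with $q\ge3$ odd. The bound is then $2q$. Let $c=2q-1$ and $T=\langle2,q\rangle$, so that $S=2T\cup(c+2T)$. Since $2$ and $c-2$ lie in $T$, the set
$$\Delta=(2+2T)\cup(c-2+2T)$$
is an $S$-ideal. Its two residue classes are those of $S$ shifted by $+2$ and $-2$, so $g(\Delta)=g(S)$. However,
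$$H_\Delta(2q-2)=\frac{q+1}2>\frac{q-1}2=H_S(2q-2).$$
Thus $(4,2q,2q-1)$ is not UM. ∎

## 4. Arbitrary triples

Throughout this section $S=\langle a,b,c\rangle$. For an $S$-ideal $\Delta$ and $s\in\{a,b,c\}$, the *Apéry set*
$$A_s=\Delta\setminus(\Delta+s)$$
consists of the least element of $\Delta$ in each class modulo $s$. Make it a graph by joining two elements whose difference is one of the other two generators.

We first show that a core with a disconnected graph is dominated by the average of two other cores. We then show that a core with three connected graphs is $\kappa$ or $\kappa'$.

**Lemma 6.** *Let $\lambda=\lambda(\Delta)$. Suppose that $A_s$ has a component $\Gamma$ with $k<s$ elements. Then there are $S$-cores $\lambda^+,\lambda^-$ such that*
$$|\lambda^+|+|\lambda^-|=2|\lambda|+k(s-k),\qquad \overline D_{\lambda^+}+\overline D_{\lambda^-}\ge2\overline D_\lambda.$$

Perturbations of this kind are familiar from maximising the variance of Lipschitz functions on graphs [ABS]. A version for two moduli appears in [Ay].

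*Proof.* Normalise $g(\Delta)=0$. Counting in each residue class gives $\sum_{r=0}^{s-1}H_\Delta(n-r)=\sum_{w\in A_s}(n-w)_+$. By (1),
$$\sum_{r=0}^{s-1}D_\lambda(n-r)=\sum_{w\in A_s}(n-w)_+-\sum_{r=0}^{s-1}(n-r)_+.\tag{8}$$
Taking $n$ large shows that $\sum_{w\in A_s}w=\binom s2$. Summing (8) over all $n$ up to a large bound then gives
$$2s|\lambda|=\sum_{w\in A_s}w^2-\sum_{r=0}^{s-1}r^2.\tag{9}$$

We claim that $\Delta\setminus\Gamma$ and $\Delta\cup(\Gamma-s)$ are $S$-ideals. Both are clearly closed under adding $s$. Let $u$ be another generator.

- If $x\in\Delta$ and $x+u\in\Gamma$, then $x-s\notin\Delta$. So $x$ lies in $A_s$, and hence in $\Gamma$. This proves the claim for the first set.
- If $w\in\Gamma$ and $w-s+u\notin\Delta$, then $w+u$ lies in $A_s$, and hence in $\Gamma$. This proves it for the second.

Put $\Delta^+=(\Delta\setminus\Gamma)-k$ and $\Delta^-=(\Delta\cup(\Gamma-s))+k$, and let $\lambda^\pm=\lambda(\Delta^\pm)$. Then $g(\Delta^\pm)=0$. Their Apéry sets modulo $s$ are $\{w\pm v_w:w\in A_s\}$, where $v_w=s-k$ on $\Gamma$ and $v_w=-k$ elsewhere.

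Since $\sum v_w^2=sk(s-k)$, the size identity follows from (9). Since $w\mapsto(n-w)_+$ is convex, (8) gives
$$\sum_{r=0}^{s-1}\bigl(D_{\lambda^+}+D_{\lambda^-}-2D_\lambda\bigr)(n-r)\ge0\quad\text{for all }n.$$
Summing over the other two indices in the definition of $\overline D$ gives the required inequality. ∎

Call $x\in\Delta$ a *generator* of $\Delta$ if $x-a,x-b,x-c\notin\Delta$. Call $y\notin\Delta$ a *cogenerator* if $y+a,y+b,y+c\in\Delta$.

**Lemma 7.** *Let $\Delta$ have $p$ generators and $q$ cogenerators, and let $A_s$ have $f_s$ components. Then*
$$f_a+f_b+f_c\ge p+q.$$
*In particular, if all three graphs are connected, then $\lambda(\Delta)\in\{\kappa,\kappa'\}$.*

*Proof.* For $x\in\mathbb Z$ consider the upper Koszul complex (see [MS])
$$K_x=\Bigl\{I\subseteq\{a,b,c\}:x-\sum_{s\in I}s\in\Delta\Bigr\}.$$
It is closed under taking subsets. Put $\varepsilon(x)=\sum_{I\in K_x}(-1)^{|I|}$. Then
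$$\sum_x\varepsilon(x)z^x=(1-z^a)(1-z^b)(1-z^c)\sum_{x\in\Delta}z^x.$$
This is a Laurent polynomial vanishing at $z=1$, because the last sum has only a simple pole there. Hence $\sum_x\varepsilon(x)=0$.

The complexes with $\varepsilon\ne0$ are listed below. The last column defines $\sigma,\eta,\tau$.

| $K_x$ | $\varepsilon(x)$ | number of such $x$ |
|---|---|---|
| $\{\varnothing\}$, so $x$ is a generator | $1$ | $p$ |
| hollow triangle, so $x-a-b-c$ is a cogenerator | $1$ | $q$ |
| two vertices and no edge | $-1$ | $\sigma$ |
| an edge and an isolated vertex | $-1$ | $\eta$ |
| three vertices and no edge | $-2$ | $\tau$ |

Therefore
$$p+q=\sigma+\eta+2\tau\ge\sigma+\eta.\tag{10}$$
Let $\sigma_c$ count the $x$ for which $K_x$ consists of the two isolated vertices $a,b$. Let $\eta_c$ count those for which it consists of the edge $\{a,b\}$ and the isolated vertex $c$. Define $\sigma_a,\sigma_b,\eta_a,\eta_b$ similarly.

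*Build $A_c$ by inserting its elements in increasing order.* For $w\in A_c$ and $u\in S$, we have $w-u\in A_c$ if and only if $w-u\in\Delta$. So inserting $w$ creates a new component exactly when $w$ is a generator, and every generator lies in $A_c$.

An insertion lowers the number of components by at most one. It can do so only if $w-a,w-b\in\Delta$ and $w-a-b\notin\Delta$, since otherwise the two lower neighbours are already joined through $w-a-b$. Such a $w$ is counted by $\sigma_c$. Hence
$$f_c\ge p-\sigma_c.$$

*Now insert the elements in decreasing order.* Put $x=w+a+b$. The condition $w\in A_c$ says that $\{a,b\}\in K_x$ and $\{a,b,c\}\notin K_x$. For such $w$:

- $w+a\in A_c$ if and only if $\{b,c\}\notin K_x$;
- $w+b\in A_c$ if and only if $\{a,c\}\notin K_x$;
- $w+a+b\in A_c$ if and only if $\{c\}\notin K_x$.

So a new component appears exactly when $K_x$ is the hollow triangle. Two components can merge only if $w+a,w+b\in A_c$ and $w+a+b\notin A_c$, and then $x$ is counted by $\eta_c$. Hence
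$$f_c\ge q-\eta_c.$$

Add these two inequalities and their analogues for $a$ and $b$. By (10),
$$2(f_a+f_b+f_c)\ge3(p+q)-\sigma-\eta\ge2(p+q).$$

For the last assertion, note that $\Delta$ is the union of the sets $x+S$ over its generators $x$. Likewise $\mathbb Z\setminus\Delta$ is the union of the sets $y-S$ over its cogenerators $y$. In particular $p,q\ge1$.

If all three graphs are connected, then $p+q\le3$, so $p=1$ or $q=1$. In the first case $\Delta=x+S$ and $\lambda(\Delta)=\kappa$. In the second, $\mathbb Z\setminus\Delta=y-S$ and $\lambda(\Delta)=\kappa'$. ∎

### Proof of Theorem 3

(a) Let $\lambda\notin\{\kappa,\kappa'\}$ be an $S$-core. By Lemma 7, Lemma 6 applies, and one of $\lambda^\pm$ has strictly larger size than $\lambda$. There are finitely many $S$-cores and $|\kappa|=|\kappa'|$, so (a) follows.

(b) Fix a choice of $\lambda^\pm$ for each $S$-core $\lambda\notin\{\kappa,\kappa'\}$. Consider the finite Markov chain that moves from $\lambda$ to $\lambda^+$ or $\lambda^-$ with equal probability, and that stops at $\kappa$ and $\kappa'$.

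From every state, a path of strictly increasing sizes leads to $\kappa$ or $\kappa'$. So the chain stops almost surely. By Lemma 6, the expectation of $\overline D(n)$ never decreases, for any $n$. The first inequality follows, with $\theta$ the probability of stopping at $\kappa$ when starting from $\lambda$.

For the second inequality put $G=\theta D_\kappa+(1-\theta)D_{\kappa'}-D_\lambda$. By (1), $|G(n+1)-G(n)|\le1$.

Let $Z$ be the sum of three independent uniform variables on $\{0,\dots,s-1\}$, for $s=a,b,c$. Its variance is $(a^2+b^2+c^2-3)/12$. If $m$ is an integer nearest to its mean, then $\mathbb E(Z-m)^2\le(a^2+b^2+c^2)/12$. The first inequality now gives
$$0\le\mathbb E\,G(n+m-Z)\le G(n)+\mathbb E|Z-m|\le G(n)+\sqrt{(a^2+b^2+c^2)/12}.$$

(c) If $S$ is symmetric, take $\mu=\kappa=\kappa'$ and use (b).

Conversely, suppose that $\mu$ exists. We have $\sum_n\overline D_\lambda(n)=|\lambda|$ for every $\lambda$, and $|\mu|\le|\kappa|$ by (a). This forces $\overline D_\kappa=\overline D_\mu=\overline D_{\kappa'}$. Averaging multiplies the generating Laurent polynomial of $D$ by a nonzero polynomial, so it is injective. Hence $\kappa=\kappa'$. ∎

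### The largest size

We use the standard description of $S(z)=\sum_{x\in S}z^x$ that comes from Herzog's theorem [H]. Write
$$S(z)=\frac{N(z)}{(1-z^a)(1-z^b)(1-z^c)}.$$

- If $S$ is symmetric, the generators can be labelled so that $c\in\langle a/d,b/d\rangle$, where $d=\gcd(a,b)$. Then $N(z)=(1-z^{ab/d})(1-z^{dc})$.
- Otherwise, let $B_1,B_2,B_3$ be the least positive multiples of $a,b,c$, respectively, that lie in the semigroup generated by the other two. Then $N(z)=1-z^{B_1}-z^{B_2}-z^{B_3}+z^{Q_1}+z^{Q_2}$ for some integers $Q_1,Q_2$.

In the second case let $e_1,e_2,e_3$ be the elementary symmetric functions of the $B_i$, and put $R=e_3/(abc)$.

**Corollary 8.** *The largest size of an $(a,b,c)$-core is $(M-a^2-b^2-c^2+1)/24$, where*
$$M=\begin{cases}(ab/d)^2+(dc)^2&\text{if $S$ is symmetric,}\\ e_1^2-4e_2+2abc+2e_1R-3R^2&\text{otherwise.}\end{cases}$$

*Proof.* By Theorem 3(a) we must compute $|\kappa|$. Equation (1) gives
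$$z^{-g(S)}(1-z)S(z)=1+(1-z)^2\sum_nD_\kappa(n)z^{n-1}.$$
So, with $z=e^{-u}$, the size $|\kappa|$ is the coefficient of $u^2$ in $\log\bigl((1-z)S(z)\bigr)$. The coefficient of $u^2$ in $\log\frac{1-e^{-su}}{su}$ is $s^2/24$. This settles the symmetric case.

Otherwise put $P=abc$ and $p_k=Q_1^k+Q_2^k-\sum_iB_i^k$, so that $N(e^{-u})=\sum_{k\ge1}p_k(-u)^k/k!$. Since $(1-z)S(z)\to1$ as $z\to1$, we have $p_1=0$ and $p_2=2P$. Thus $Q_1+Q_2=e_1$ and $Q_1Q_2=e_2-P$. Newton's identities give
$$p_3=3P(e_1-R),\qquad p_4=P(4e_1^2-4e_2+2P-4e_1R).$$
The coefficient of $u^2$ in $\log\bigl(N(e^{-u})/(Pu^2)\bigr)$ is therefore
$$\frac{p_4}{24P}-\frac{p_3^2}{72P^2}=\frac M{24}.\qquad∎$$

For example, $(5,6,7)$ has $(B_1,B_2,B_3)=(20,12,21)$ and $M=397$. The largest size is $12$, in agreement with [YZZ].

## 5. All affine Weyl groups

Let $\Phi$ be an irreducible crystallographic root system, regarded as a set of linear functions on a real vector space $V$. Let $\alpha_1,\dots,\alpha_n$ be its simple roots, $\omega_1,\dots,\omega_n\in V$ the dual basis, and $h$ the Coxeter number. Let $\widetilde W$ be the affine Weyl group and $\mathcal A$ the open fundamental alcove. The point $x_0=\frac1h\sum_i\omega_i$ lies in $\mathcal A$.

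An *affine root* is a function $\beta=\alpha+k$ with $\alpha\in\Phi$ and $k\in\mathbb Z$. Its *height* is $\operatorname{ht}(\alpha)+kh=h\beta(x_0)$.

An element $w\in\widetilde W$ is *dominant* if every $\alpha_i$ is positive on $w\mathcal A$. Its *inversion set* $\operatorname{inv}(w)$ is the set of affine root hyperplanes separating $w\mathcal A$ from $\mathcal A$. The *weak order* is inclusion of inversion sets.

For $t\ge1$ coprime to $h$, the *Sommers region* is
$$\Sigma_t=\{x\in V:\beta(x)\ge0\text{ for every affine root $\beta$ of height }t\}.$$
We use one result from [TW, §4]: there is a unique $w_t\in\widetilde W$ with $w_t(x_0)=tx_0$, and it maps $\Sigma_t$ onto $t\overline{\mathcal A}$. In particular, $\Sigma_t$ is bounded, $w_t$ is dominant, and $w_t^{-1}(0)\in\Sigma_t$.

In type $A_{s-1}$, the dominant $w$ with $w^{-1}(0)\in\Sigma_t$ correspond to the $(s,t)$-cores, and $w_t$ corresponds to the largest one. The proof below is a uniform version of Fayers's rhomboid argument.

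### Proof of Theorem 4

Let $w$ be dominant with $w^{-1}(0)\in\Sigma_t$, and put $p=w(x_0)$. We must show that $\operatorname{inv}(w)\subseteq\operatorname{inv}(w_t)$.

For each affine root $\beta$ of height $t$, write $\beta\circ w^{-1}=\gamma_\beta+k_\beta$ with $\gamma_\beta\in\Phi$. Evaluating at $0$ gives $k_\beta\ge0$. Evaluating at $p$ then gives
$$\gamma_\beta(p)=\frac th-k_\beta\le\frac th.\tag{11}$$

Fix $i$. The bounded set $w\Sigma_t$ is defined by the inequalities $\gamma_\beta(x)+k_\beta\ge0$. If $\gamma_\beta(\omega_i)\le0$ for every $\beta$, this set would contain the whole ray $-\mathbb R_{\ge0}\,\omega_i$. Hence $\gamma_\beta(\omega_i)>0$ for some $\beta$.

For this $\beta$, the root $\gamma_\beta$ has a positive coefficient of $\alpha_i$. It is therefore a positive root, and $\gamma_\beta-\alpha_i$ is a nonnegative combination of simple roots. Since $p$ is dominant, (11) gives
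$$0<\alpha_i(p)\le\gamma_\beta(p)\le\frac th=\alpha_i(tx_0).$$
This holds for every $i$, so $0<\alpha(p)\le\alpha(tx_0)$ for every positive root $\alpha$.

A hyperplane in $\operatorname{inv}(w)$ has the form $\{\alpha=k\}$ with $\alpha$ positive and $1\le k<\alpha(p)$. Then $\alpha(x_0)<k<\alpha(tx_0)$, so it separates $x_0$ from $w_t(x_0)$. It therefore belongs to $\operatorname{inv}(w_t)$. ∎
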